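\documentclass[12pt]{amsart}
\usepackage{amssymb}
\swapnumbers
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\K}{\mathbb K}
\newcommand{\rbar}{\overline{\R}}
\newcommand{\Ran}{\R_{\mathrm{an}}}
\newcommand{\fR}{\mathfrak R}
\newcommand{\fh}{\mathfrak h}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\sL}{\mathsf L}
\newcommand{\gen}[1]{\langle #1\rangle}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\ad}{ad}
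\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Expansions of the real field by holonomic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the expansions of $\Ran$, and of its polynomially bounded o-minimal expansions generated by smooth functions, by arbitrary collections of holonomic functions on half-lines. There are exactly three outcomes: (i)~$\Z$ is definable; (ii)~the expansion is o-minimal; (iii)~the expansion is d-minimal and defines $\alpha^\Z$ for some $\alpha>1$. It is o-minimal if and only if no polynomial in the given functions and their derivatives oscillates after definable substitutions. Nothing is assumed about exponents or Stokes data. This proves, for holonomic functions, a corrected form of a trichotomy suggested by Miller and Speissegger. The original form fails for an incomplete Gamma function.
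\end{abstract}

\keywords{o-minimal, d-minimal, holonomic function, irregular singularity, differential Galois group}

\maketitle

\section{Introduction}

This paper is about the first-order behavior of solutions of linear differential equations. We assume familiarity with o-minimality over the real field $\rbar$, as in~\cite{geocat}, and with basic differential Galois theory, as in~\cite{PS}. Definability is with real parameters, and $\Ran$ is the expansion of $\rbar$ by the restricted analytic functions. An expansion of $\rbar$ is \emph{d-minimal} if, in every model of its theory, each definable subset of the line is the union of an open set and finitely many discrete sets. Such a structure does not define $\Z$.

In their study of canonical products, Miller and Speissegger~\cite{MS} asked what can be said about expansions of $\rbar$ by collections of special functions. Each case that they settled defines $\Z$, or is o-minimal, or is interdefinable with some $(\fR',\alpha^\Z)$, where $\alpha>1$ and $\fR'$ is o-minimal with no irrational power functions. They raised the possibility that nothing else happens for functions of analytic interest. Miller~\cite{linear} had proved a theorem of this kind for linear differential equations with constant coefficients. We settle the question over $\Ran$ for linear equations with meromorphic coefficients.

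Call an analytic function $f\colon[a,\infty)\to\R$ \emph{holonomic} if it satisfies a nontrivial linear differential equation whose coefficients are convergent real Laurent series in $1/x$. Examples include the Bessel, Airy, Whittaker and generalized hypergeometric functions. A finite singular point $c$ of an equation is moved to $+\infty$ by $x\mapsto c\pm1/x$, so our results also cover solutions on bounded intervals.

An example of Rolin, Sanz and Sch\"afke~\cite{RSS} shows what a general answer has to account for. Every complex solution of
\[
y'=(i-1)y+1/x
\]
generates an o-minimal expansion of $\Ran$. But distinct solutions $y_1,y_2$ differ by a multiple of $e^{(i-1)x}$, so together they define $\Z$. Hence there is no single o-minimal structure in which to look for all the tame solutions. Moreover, the real and imaginary parts of $y_1(x)$ and $y_2(x/2)$ generate a Hardy field, so the differential algebra of the given functions does not detect the trouble. One has to allow substitutions. We shall see that nothing more is needed.

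\emph{Throughout:} $\fR$ is a polynomially bounded o-minimal expansion of $\Ran$ that is generated by its definable $C^\infty$ functions $\R^n\to\R$. The last condition follows from $C^\infty$ cell decomposition, so $\fR$ can be $\Ran$ or the structure $\R_{\mathcal G}$ of multisummable series~\cite{DS}. We write $\Lambda$ for the field of exponents of $\fR$, and $\cH$ for its Hardy field of germs at $+\infty$. Finally, $\cF$ is any collection of holonomic functions.

\begin{theorem}\label{trich}
Exactly one of the following holds.
\begin{enumerate}
\item[(i)] $(\fR,\cF)$ defines $\Z$.
\item[(ii)] $(\fR,\cF)$ is o-minimal.
\item[(iii)] $(\fR,\cF)$ is d-minimal and defines $\alpha^\Z$ for some $\alpha>1$.
\end{enumerate}
In case \textup{(iii)}, $\Lambda=\Q$ and every member of $\cF$ is polynomially bounded.
\end{theorem}

\begin{cor}
$(\fR,e^x,\cF)$ either is o-minimal or defines $\Z$. The same is true of $(\Ran,M_F)$, where $M_F$ is the maximum modulus of a nonpolynomial holonomic entire function $F$ with nonnegative Taylor coefficients.
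\end{cor}

\begin{proof}
Both $e^x$ and $M_F=F{\restriction}[0,\infty)$ are holonomic, and neither is polynomially bounded.
\end{proof}

The second assertion answers the closing question of~\cite{MS} for these $F$.

O-minimality can be recognized in one variable. Let $\cA$ be the ring of germs generated over $\cH_\C:=\cH[i]$ by all $f^{(k)}\circ\gamma$, where $f\in\cF$, $k\in\N$, and $\gamma\in\cH$ tends to $+\infty$. For $\fR=\Ran$, the coefficients and the substitutions are just convergent Puiseux series.

\begin{theorem}\label{crit}
The following are equivalent.
\begin{enumerate}
\item $(\fR,\cF)$ is o-minimal.
\item $(\fR,e^x,\cF)$ is o-minimal.
\item $(\fR,\cF)$ defines no set $\alpha^\Z$ with $\alpha>1$.
\item Every real germ in $\cA$ is ultimately positive, negative or zero.
\end{enumerate}
\end{theorem}

The proof also gives a test on $\cA$ that separates (i) from (iii), namely condition $(\mathrm D_\omega)$ below. Alternative (iii) cannot be put in the form suggested in~\cite{MS}, even for a classical special function:

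\begin{theorem}\label{example}
Let $f(x)=e^x\re\Gamma(1+i,x)$ for $x\geq1$, where $\Gamma(s,x)=\int_x^\infty u^{s-1}e^{-u}\,du$. Then $(\Ran,f)$ is d-minimal and not o-minimal. It is not interdefinable with any $(\fR',\beta^\Z)$ such that $\beta>1$ and $\fR'$ is an o-minimal expansion of $\rbar$ with no irrational power functions.
\end{theorem}

The closest earlier results give sufficient conditions for o-minimality. Van den Dries and Speissegger~\cite{DS} treat multisums in a nonsingular direction. Rolin, Sanz and Sch\"afke~\cite{RSS} treat strongly quasianalytic solutions, in particular solutions with an asymptotic expansion when the leading eigenvalues have distinct arguments and enough Stokes coefficients are nonzero. Their equations may be nonlinear, and they ask how such conditions relate to differential Galois theory. Le Gal, Sanz and Speissegger~\cite{LSS1,LSS2} treat systems of rank two. Esnault and Kerz~\cite{EK} characterize the connections whose flat sections are definable in $(\Ran,e^x)$.

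Our method is as follows. Along a definable curve, Galois theory shows that, in the absence of visible oscillation, the formal solutions have sums that preserve all their relations and absorb the hidden oscillating terms. These sums depend on the curve. That is enough, because by Lion's criterion~\cite{lion} we need only exclude nonstandard regular zeros, one at a time, and each of them involves finitely many scales that can be treated separately. Chernikov, Kaplan and Padgett~\cite{CKP} recently used Lion's criterion in the same way to construct a transexponential o-minimal structure. The use of a valuation inequality to control exponentials goes back to Wilkie~\cite{wilkie}.

\section{Proofs}

Germs are taken at $+\infty$ in the variable $\tau$, and a germ is \emph{flat} if it is $O(\tau^{-n})$ for all $n$. Put $\cE=\cH_\C+\C\log\tau$, and let $\cE_0$ be the set of $\theta\in\cE$ such that $\theta=r\log\tau+O(1)$ for some $r\in\Lambda$. If $\theta\in\cE_0$, then $e^\theta\in\cH_\C$. Call $(\theta,k)\in\cE\times\N$ \emph{visible} if, for each $l\leq k$, the ring $\cA$ contains a germ $e^\theta(\log^l\tau+O(1/\tau))$. For $\omega>0$, consider the conditions:
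\begin{enumerate}
\item[(O)] $\im\theta$ is bounded for every visible $(\theta,k)$.
\item[$(\mathrm D_\omega)$] $\Lambda=\Q$, and every visible $(\theta,k)$ has $k=0$ and $\theta\in\cE_0+i\omega\Q\log\tau$.
\end{enumerate}
The negative half of the classification is easy.

\begin{proposition}\label{wild}
Suppose that \textup{(O)} fails. Then some real germ in $\cA$ changes sign infinitely often. Moreover, either $(\fR,\cF)$ defines $\Z$, or there is $\omega>0$ such that it defines $\alpha^\Z$ for $\alpha=e^{2\pi/\omega}$ and $(\mathrm D_\omega)$ holds.
\end{proposition}

\begin{proof}
Let $a\in\cA$ with $a\sim e^\theta$. If $\im\theta$ is unbounded, then $\re a\in\cA$ changes sign infinitely often.

Let $\psi$ be $\re\theta$ or $\im\theta$, so that $\psi'\in\cH$. If $\tau\psi'$ is unbounded, then $\psi(\tau+y/\psi'(\tau))-\psi(\tau)\to y$ for each $y\in\R$. Otherwise $\psi=\mu\log\tau+O(1)$ for some real $\mu$, and $\psi(y\tau)-\psi(\tau)\to\mu\log y$ for $y>0$. By taking limits of quotients of values of $|a|$, we therefore define $e^y$ or $y^\mu$. In the same way $a/|a|$ defines $e^{iy}$ or $y^{i\mu}$. If $(\theta,1)$ is visible, then a germ $\log\tau+o(1)$ is definable, and hence so is $\log y$.

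Suppose that $\Z$ is not definable. As (O) fails, some $y^{i\omega}$ with $\omega>0$ is definable, and with it $\alpha^\Z$. Then $e^y$ is not definable. By Hieronymi~\cite[1.3]{hier}, neither is $\beta^\Z$ when $\log\beta/\log\alpha\notin\Q$, and so neither is an irrational power function. Thus $(\mathrm D_\omega)$ holds.
\end{proof}

We replace each member of $\cF$ by a vector $f$ of its derivatives that solves a system $y'=A(x)y$, and we put $f=0$ off its half-line. Multiplying $f$ by an invertible matrix of Puiseux polynomials changes neither $\cA$ nor the definable sets. By the Hukuhara--Turrittin theorem~\cite{wasow}, the system has a real fundamental matrix
\[
Z(x)\exp Q(x),\qquad Q=C_0\log x+\sum_{k=1}^sC_kx^{k/p},
\]
where the $C_k$ are commuting real matrices, semisimple for $k\geq1$, and $Z$ has an asymptotic expansion $\hat Z$ that is an invertible matrix over $\R((x^{-1/p}))$. (For realness, take a real basis of the formal solutions, and then the real part of a complex $Z$; see also~\cite{BCS}.) Put $B=Q'$. After multiplying by the inverse of a long truncation of $\hat Z$, we may assume that $A=B+O(x^{-2})$. A \emph{sum} is any real solution of $Z'=AZ-ZB$ that is asymptotic to $\hat Z$.

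Choose $\kappa\in\N$ with $A=O(x^\kappa)$. In the variable $s$, the function $f(x+sx^{-\kappa})$ solves a system that is analytic in $(x^{-1/p},s)$ near $\{0\}\times[-1,1]$. Hence, as in~\cite{RSS}, there is an invertible matrix $\Phi$ definable in $\Ran$ such that
\begin{equation}\label{flow}
f(x^*)=\Phi(x^*,x)f(x)\qquad\text{for large $x$ and $|x^*-x|\leq x^{-\kappa}$.}
\end{equation}

Next we fix the nonstandard setting. Let $T=\operatorname{Th}(\fR)$, with constants for the reals. Let $M$ be a sufficiently saturated elementary extension of $\R$ with all of its relations. A \emph{model} is a $T$-elementary substructure of $M$. We write $K\gen a$ for the model generated by $K$ and $a$. Rank ($\rk$) and independence refer to definable closure in $T$, over $\R$ unless stated otherwise. The natural valuation is $\val$, and $\val K$ is the value group of $K$, a $\Lambda$-vector space.

Positive infinite $\xi,\eta$ have the same \emph{level} if $\log\xi\asymp\log\eta$. Given $\xi$, put
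\[
\cO=\cO_\xi=\{a\in M:|a|\leq\xi^n\text{ for some }n\in\N\}.
\]
A bar denotes residues for this valuation ring, and $\bar K$ is the residue field of $K\cap\cO$. We use the following facts, the first two of which hold for every convex subring containing $\R$.

(F1) By~\cite{DL}, $\bar M$ is naturally a model of $T$, and $\bar K\preceq\bar M$. Every model $C\subseteq K\cap\cO$ extends to a model contained in $K\cap\cO$ that the residue map takes isomorphically onto $\bar K$. If $\bar a$ is independent over $\bar C$, then $C\gen a\subseteq\cO$.

(F2) The Wilkie inequality~\cite[\S5]{vdD}: if $K\subseteq L$ and $\rk(L/K)$ is finite, then $\rk(L/K)$ is at least $\rk(\bar L/\bar K)$ plus the $\Lambda$-dimension of the quotient of the corresponding value groups.

(F3) A \emph{derivation} will always vanish on $\R$ and satisfy the chain rule for $\fR$-definable functions, at points near which they are $C^1$. Derivations can be prescribed arbitrarily on a basis, and they are closed under commutators~\cite{FK}. We say that $\partial$ is \emph{compatible with $h$ at $a$} if $\partial(h(a))=h'(a)\partial a$.

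(F4) By saturation, $\bar M$ is complete for the topology given by the powers of $\bar\xi$. Let $E\preceq\bar M$ contain an element of level $\xi$. Definable functions are $C^2$ near independent tuples. It follows that the closure $\hat E$ is a model of $T$, and that isomorphisms and continuous derivations extend to closures. It also follows that if $E\subseteq F\subseteq\hat E$ and $w$ is independent over $F$, then $E\gen w$ is dense in $F\gen w$.

Call $t\in\cO^d$ \emph{thick over $K$} if there is $n$ such that each $t_k$ is at distance more than $\xi^{-n}$ from every element of $K\gen{t_1,\dots,t_{k-1}}$. We omit ``over $\R$''. By treating one coordinate at a time, we see:
\begin{equation}\label{approx}
\parbox{.85\textwidth}{Given $a\in\cO^m$ and $n$, any thick tuple extends, by appending some coordinates of $a$, to a thick $t$ such that $\R\gen t^m$ has a point within $\xi^{-n}$ of $a$.}
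\end{equation}

\begin{proposition}\label{thick}
If $t$ is thick, then $\R\gen t\subseteq\cO$, and every derivation of $\R\gen t$ is continuous for the topology given by the powers of $\xi$.
\end{proposition}

\begin{proof}
The inclusion is (F1). We show by induction on the length of $t$ that there is $n$ with the following property. Every $t^*$ within $\xi^{-n}$ of $t$ is thick, has the same type as $t$, and satisfies $|\partial_k\phi(t^*)|\leq\xi^n|\phi(t^*)|$ for all $k$ and all $\fR$-definable $\phi$.

Suppose that this holds for $t$, and let $(t,u)$ be thick. On a box of radius $\xi^{-m}$ about $t$, we have $\phi(t^*)=\phi(t)(1+O(\xi^{n-m}))$ for all $\phi$. So if $m$ is large and $|u^*-u|\leq\xi^{-m}$, then $u^*-\phi(t^*)$ has the sign of $u-\phi(t)$ and at least half its size. Thus all points of the box of radius $\xi^{-m}$ about $(t,u)$ are thick and have the same type.

Let $\phi(t,u)\neq0$. On this box $\log|\phi|=O(\log\xi)$, by (F1), and $|\partial_k\phi/\phi|$ is monotone along segments parallel to the $k$th axis. If it exceeded $\xi^{m+1}$ at a point of the half-size box, then $\log|\phi|$ would vary by at least $\xi/2$ along such a segment. So $m+1$ has the required property.
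\end{proof}

In particular, identifying $\cH$ with $\R\gen{\bar\xi}$, we have a complete model $\hat\cH$ to which $d/d\tau$ extends. Put $\K=\hat\cH[i]$.

We now work on a curve. Fix $f_1,\dots,f_m\in\cF$, with repetitions allowed, and $\gamma_1,\dots,\gamma_m\in\cH$ tending to $+\infty$. The data attached to $f_j$ carry the index $j$, and the matrices below are block diagonal with one block for each $j$. Each $\log\gamma_j$ is $r_j\log\tau$ plus a bounded element of $\cH$, with $0<r_j\in\Lambda$. Choose a $\Q$-linear projection of $\cE$ that has kernel $\cE_0$ and commutes with conjugation, and apply it to the eigenvalues of the $Q_j\circ\gamma_j$. This gives
\[
\bigoplus_j\exp(Q_j\circ\gamma_j)=R_0\Theta,\qquad
\Theta=\operatorname{diag}(e^{\theta_1},\dots,e^{\theta_n})\,\tau^\nu,
\]
with the diagonal taken in a constant complex basis. Here $R_0$ is invertible over $\cH$, the matrix $\nu$ is the direct sum of the nilpotent parts of the $r_jC_{j,0}$, and the group $\Pi$ generated by the $\theta_k$ meets $\cE_0$ only in $0$. Given sums $Z_j$, put
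\[
Z=\Bigl(\bigoplus_jZ_j\circ\gamma_j\Bigr)R_0,\quad Y=Z\Theta,\quad A=Y'Y^{-1},\quad B=\Theta'\Theta^{-1},
\]
and define $\hat Z$ over $\hat\cH$ in the same way. The matrices $A,B$ are over $\cH$, and $(f_j\circ\gamma_j)_j=Yv$ for a real vector $v$.

Let $\mathbb T=\operatorname{Hom}(\Pi,\C^\times)$ and $D=\mathbb T\times\mathbb G_a$. These groups are defined over $\R$. They act on $\C^n$ in such a way that $\Theta$ is the image of $\vartheta=((e^\theta)_{\theta\in\Pi},\log\tau)$. No $\theta'$ with $0\neq\theta\in\Pi$ is a logarithmic derivative in $\K$, and $1/\tau$ is not a derivative in $\K$. So the ring $\mathbb U=\K[e^\theta,\ell:\theta\in\Pi]$, with $\ell'=1/\tau$, is a Picard--Vessiot ring over $\K$ with group $D$. As $D$ is commutative, the Galois correspondence gives:
\begin{equation}\label{sub}
\parbox{.85\textwidth}{In the differential module $\K\otimes W$ attached to a representation $W$ of $D$, every submodule is $\K\otimes W_0$ for a $D$-stable subspace $W_0$.}
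\end{equation}

Under (O), call a sum $Z_j$ \emph{adapted} if the entries of $Z_j^{-1}f_j$ are linear combinations of functions $e^{q(x)}x^\mu\log^kx$, with $\mu$ real and $q$ a real Puiseux polynomial. Under $(\mathrm D_\omega)$, call it adapted if they are linear combinations of powers $x^\mu$ with $\mu\in\Q+i\omega\Q$.

The next result is the heart of the matter. Its first half is an instance of the splitting of filtered fibre functors~\cite{saavedra}, but we need the direct argument for the second half.

\begin{proposition}\label{galois}
Assume \textup{(O)} or $(\mathrm D_\omega)$. There are adapted sums $Z_j$ such that every polynomial over $\cH$ that vanishes at $\hat Z$ vanishes at $Z$.
\end{proposition}

\begin{proof}
Start with any sums. Let $\mathbf G$ be the product of $D$ and the group of invertible block diagonal matrices. Embed $\mathbb T$ diagonally in $\mathbf G$, and put $\mathbf Y=(Y,\vartheta)$. Let $\cP=\cH_\C[\mathbf G]$, with the derivation given by the equations of $\mathbf Y$. The group $\mathbf G$ acts on $\cP$ by right translation, and $\mathbb T$ grades both $\cP$ and $\Lie\mathbf G$ by $\Pi$. The part of $\cP$ of degree $\theta$ is $e^\theta$ times the ring generated over $\cH_\C$ by $\ell$ and the generic matrix $Z^{\pm1}$. Evaluation at $Z$ and at $\hat Z$ gives differential homomorphisms from $\cP$ to the ring of germs and to $\mathbb U$. Let $I$ and $\hat I$ be their kernels. The ideal $\hat I$ is graded.

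The \emph{height} of $\theta$ is the class of $\re\theta$ modulo $O(\log\tau)$. Heights form an ordered group. In a graded space, let $\ini p$ be the part of $p$ of greatest height. For a subspace $W$, let $\ini W$ be the span of the initial parts of its elements; it has the same dimension as $W$. Let $N\subseteq\mathbf G$ be the unipotent group whose Lie algebra is the part of negative height. For $u\in N(\R)$ the matrix $\Theta u\Theta^{-1}-1$ is flat, so replacing $Y$ by $Yu$ replaces the $Z_j$ by other sums. We make three observations.

(a) \emph{If $e^\theta\ell^k$ occurs in $(\ini p)(\hat Z)$ and $l\leq k$, then some operator in $\cH_\C[d/d\tau]$ takes $p(Z)$ to $e^\theta(\log^l\tau+O(1/\tau))$.} Indeed, by~\eqref{sub}, an operator over $\K$ takes $(\ini p)(\hat Z)$ to $e^\theta\ell^l$. Approximate its coefficients closely in $\cH_\C$. The quotient $e^{\eta-\theta}$ is polynomially bounded if $\eta$ has the same height as $\theta$, and flat if $\eta$ has smaller height. The assertion follows. In particular, $\ini I\subseteq\hat I$.

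(b) \emph{Every maximal differential ideal $J$ of $\cP$ is a translate of $I$.} Choose generators of $J$ that span a finite-dimensional differential submodule, and a zero of $J$ over the algebraically closed field $\cH_\C$. At a large $\tau_0$ this zero has the value $\mathbf Y(\tau_0)g$ for some $g\in\mathbf G$. The generators, evaluated at $\mathbf Yg$, solve a linear system with zero initial value. So $J$ is contained in the ideal of $\mathbf Yg$, and hence equals it. Thus $R=\cP/I$ is a Picard--Vessiot ring over $\cH_\C$. Its Galois group is the stabilizer $G$ of $I$, which is defined over $\R$.

(c) \emph{Let $H\subseteq G_1\subseteq\mathbf G$ be algebraic groups and $\mathbb S\subseteq\mathbb T\cap G_1$ a torus, all defined over $\R$. If $\Lie\mathbb S\subseteq\ini\Lie H$, then $u\mathbb Su^{-1}\subseteq H$ for some $u\in(N\cap G_1)(\R)$.} The hypothesis implies that the intersection of $H$ with the solvable group $\mathbb S(N\cap G_1)$ projects onto $\mathbb S$. It therefore contains a maximal torus of that group defined over $\R$. Such tori are conjugate under $(N\cap G_1)(\R)$ by~\cite[19.2]{borel}.

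We first arrange that $I=\hat I$. Let $J\supseteq\hat I$ be a maximal differential ideal, and let $W\subseteq\cP$ be a finite-dimensional $\mathbf G$-stable subspace. By (a) and (b),
\[
\dim(\hat I\cap W)\leq\dim(J\cap W)=\dim(I\cap W)=\dim\ini(I\cap W)\leq\dim(\hat I\cap W).
\]
Hence $\hat I=J=\ini I$. If $X\in\Lie G$ and $p\in I$, then $(\ini X)(\ini p)$ is $0$ or $\ini(Xp)$. So $\ini\Lie G$ preserves $\hat I$. The stabilizer of $\hat I$ is conjugate to $G$, so its Lie algebra equals $\ini\Lie G$ by dimension. This Lie algebra contains $\Lie\mathbb T$, since $\hat I$ is graded. By (c), after changing the sums we have $\mathbb T\subseteq G$. Then $I$ is graded, so $I=\ini I=\hat I$. This equality persists when $Y$ is multiplied by an element of $(N\cap G)(\R)$.

Now $R$ is a graded domain. Let $S\subseteq R\cap\cA$ be the differential ring generated over $\cH_\C$ by the entries of $Yv$. Then $\ini S$ is also a differential subring of $R$. Let $H$ and $H_0$ be the subgroups of $G$ that fix $S$ and $\ini S$ pointwise, so that $H$ is the stabilizer of $v$. As before, $\ini\Lie H\subseteq\Lie H_0$. On the other hand, homogeneous elements of $R$ that are algebraically independent over $\ini S$ are algebraically independent over $S$, as one sees by taking the part of greatest height in a relation. So, by the Galois correspondence,
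\[
\dim H_0=\operatorname{trdeg}(R/\ini S)\leq\operatorname{trdeg}(R/S)=\dim H.
\]
Therefore $\ini\Lie H=\Lie H_0$.

Let $\Pi_0$ consist of those $\theta\in\Pi$ that have bounded imaginary part, or that lie in $\cE_0+i\omega\Q\log\tau$, according to the hypothesis. Then $\mathbb S=\operatorname{Hom}(\Pi/\Pi_0,\C^\times)$ is a subtorus of $\mathbb T$ defined over $\R$. By (a), if $e^\theta\ell^k$ occurs in the initial part of an element of $S$, then $(\theta,k)$ is visible. Hence $\mathbb S\subseteq H_0$. By (c), there is $u\in(N\cap G)(\R)$ such that $\mathbb S$ fixes $u^{-1}v$. Replace $Y$ by $Yu$ and $v$ by $u^{-1}v$. Now $v$ has components only for the $\theta_k$ in $\Pi_0$.

Under (O), this says that the corresponding eigenvalues $q+\mu\log x$ of the $Q_j$ are real. Under $(\mathrm D_\omega)$, it says that $q=0$ and $\mu\in\Q+i\omega\Q$. In the latter case the entries of $Yv$ are their own initial parts. They cannot involve $\ell$, so $\nu v=0$. In both cases the sums are adapted.
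\end{proof}

These sums preserve more than polynomial relations. The proof uses an idea of Ax~\cite{ax}, in the form given to it for principal connections in~\cite{BCFN}.

\begin{proposition}\label{lie}
Let $Z$ be as in Proposition~\ref{galois}. If $V$ is $T$-definable over $\cH$ and $\hat Z\in V$, then ultimately $Z(\tau)\in V_\tau$, the corresponding set of real matrices.
\end{proposition}

\begin{proof}
Put $F=\cH\gen{\hat Z}\subseteq\hat\cH$ and $\partial=d/d\tau$, and note that $\partial F\subseteq F$. We may shrink $V$ to a $C^2$ cell of dimension $\rk(F/\cH)$. Its tangent space at $\hat Z$ then consists of the $\delta\hat Z$, where $\delta$ ranges over the derivations of $F$ that vanish on $\cH$. If $\delta\hat Z=\hat ZX$, then
\[
[\partial,\delta]\hat Z=\hat Z(X'-[B,X]).
\]
So the matrices $X$ form a differential submodule of the adjoint module of $\Theta$. By~\eqref{sub}, they form $F\otimes\fh$ for a space $\fh$ of real matrices with $[B,\fh]\subseteq\cH\otimes\fh$. Taking commutators of the $\delta$ shows that $\fh$ is a Lie algebra. We also write $\fh$ for its scalar extensions.

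For $X,X_1\in\fh$, the derivation corresponding to $X$ sends $\hat Z(B+X_1)\hat Z^{-1}$ to $\hat Z[X,B+X_1]\hat Z^{-1}\in\hat Z\fh\hat Z^{-1}$. So the affine space $\mathfrak k=\hat Z(B+\fh)\hat Z^{-1}$ has its coordinates in the Grassmannian killed by every $\delta$. It is therefore defined over $\cH$. The condition $z(B+\fh)z^{-1}=\mathfrak k$ is polynomial, so it holds for $z=Z$.

Shrink $V$ so that every $z\in V$ satisfies this condition and $T_zV=z\fh$. Differentiating the equations of $V$ along $\hat Z$ shows that the vector field $\partial_\tau+(Az-zB)\partial_z$ is tangent at $\hat Z$ to the family $(V_\tau)$. Shrink $V$ so that it is tangent everywhere. Then $y'-Ay+yB\in y\fh$ for all $y\in V(\cH)$.

The cell $V$ is closed in some ball of radius $\tau^{-n_0}$ about $\hat Z$. Take $y\in V(\cH)$ with $y-\hat Z=O(\tau^{-n})$ for a much larger $n$, and put $w=y^{-1}Z$. Then
\[
w'w^{-1}=-y^{-1}(y'-Ay+yB)+B-y^{-1}(ZBZ^{-1})y\in\fh.
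\]
So $w$ stays in a leaf of the right-invariant foliation defined by $\fh$. As $w\to1$, it ultimately stays in the plaque through $1$. Thus $w=\exp\zeta$ with $\zeta(\tau)\in\fh$ and $\zeta=O(|w-1|)$. For large $\tau$, the path $s\mapsto y\exp(s\zeta)$, $0\leq s\leq1$, remains in the ball and follows a vector field tangent to $V_\tau$. Hence its endpoint $Z(\tau)$ lies in $V_\tau$.
\end{proof}

We pass from curves to thick tuples.

\begin{proposition}\label{lift}
Assume \textup{(O)} or $(\mathrm D_\omega)$. Let $E$ be generated by a thick tuple, let $x_1,\dots,x_m\in E$ have level $\xi$, and let $f_1,\dots,f_m\in\cF$. There are adapted sums $Z_j$ such that
\[
F:=E\gen{Z_1(x_1),\dots,Z_m(x_m)}\subseteq\cO.
\]
Moreover, $E$ is dense in $F$, and every derivation of $E$ extends to a derivation of $F$ that is compatible with each $Z_j$ at $x_j$.
\end{proposition}

\begin{proof}
Identify $E$ with $\bar E$. The residue of $(Z_j(x_j))_j$ is $\hat z=(\hat Z_j(x_j))_j$, whatever the sums, and its entries lie in $\hat E$. Choose a basis $t$ of $E$ with $t_1=x_1$, and write $x_j=x_j(t)$. By Proposition~\ref{thick} and (F4), the derivations $\partial_k=\partial/\partial t_k$ extend continuously to $\hat E$. There $\partial_k\hat z=\sL_k\hat z$, where $\sL_k$ acts on the $j$th block by
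\[
z\mapsto(\partial_kx_j)\bigl(A_j(x_j)z-zB_j(x_j)\bigr).
\]
So only the inclusion $F\subseteq\cO$ needs proof.

Split the coordinates as $z=(z^1,z^2)$, where $\hat z^1$ is a basis of $\hat z$ over $E$, and write $\hat z^2=\phi(t,\hat z^1)$ with $\phi$ definable in $\fR$. By (F1), it suffices to find adapted sums that satisfy the same equation. Let $J$ be the Jacobian of $\phi$ in $z^1$. Choosing $z^1$ to correspond to a largest Pl\"ucker coordinate of the tangent space, we may assume that the entries of $J$ are at most $1$ in absolute value at $(t,\hat z^1)$. Put $\pi z=z^2-Jz^1$ and $\iota u=(0,u)$. Differentiating the equation gives
\begin{equation}\label{inv}
\partial_k\phi=\pi\sL_k(z^1,\phi)
\end{equation}
at $(t,\hat z^1)$. This point is independent. So it lies in an $\fR$-definable open set $\Omega$ on which $\phi$ is $C^2$, \eqref{inv} holds, the entries of $J$ are at most $2$ in absolute value, and the second derivatives of $\phi$ in $z^1$ are at most $t_1^{n_0}$, for some $n_0$. By~\eqref{inv}, if $\partial_kz=\sL_kz$ and $(t,z^1)\in\Omega$, then $u=z^2-\phi(t,z^1)$ satisfies
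\begin{equation}\label{defect}
\partial_ku=\pi\sL_k\iota u.
\end{equation}

Fix $c$ with $t_1^{1/c}<x_j<t_1^c$ for all $j$. Let $n$ be large in terms of $\Omega$, $n_0$, $c$ and the given systems. Let $P(t)$ be obtained by truncating each $\hat Z_j$ with error $o(x^{-cn})$. There is an $\fR$-definable open cell $X$ containing $t$ on which the $x_j$ are $C^2$, these inequalities hold, and
\[
|z^1-P^1|\leq t_1^{-n}\Rightarrow(t,z^1)\in\Omega,\qquad |P^2-\phi(t,P^1)|\leq t_1^{1-n}.
\]
Choose a definable curve $\gamma$ in $X$ whose first coordinate is $\tau$, and put $\gamma_j=x_j\circ\gamma$.

\emph{We claim that the formal solution $z=(\hat Z_j\circ\gamma_j)_j$ along $\gamma$ satisfies $z^2=\phi(\gamma,z^1)$ in $\hat\cH$.} We have $z'=\sL z$, where $\sL$ acts on the $j$th block by $z\mapsto\gamma_j'(A_j(\gamma_j)z-zB_j(\gamma_j))$. Note that $|\sL|\leq\tau^{c_1}$ with $c_1$ independent of $n$ and $\gamma$. Suppose that $u=z^2-\phi(\gamma,z^1)$ is nonzero. Then $|u|\asymp\tau^{-r}$ with $r\geq n-2$. Put $C=\pi\sL\iota$, so that $u'=Cu$.

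Bounded elements of $\hat\cH$ have derivative $o(1/\tau)$. Applied to $\tau^ru$, this shows that the least singular value of $\tau C+r$ is $o(1)$. So $w(\tau C+r)=o(1)$ for some unit row vector $w$. Next, differentiate~\eqref{inv} in $z^1$, and compare with the total derivative of $J(\gamma,z^1)$. This gives
\[
J'=\pi\sL\begin{pmatrix}1\\J\end{pmatrix}+D^2_{z^1}\phi\cdot(\sL\iota u)^1.
\]
The left side is $o(1/\tau)$ because $J$ is bounded, and the last term is $o(1/\tau)$ because $n$ is large. Since $\pi\sL-C\pi=\pi\sL\left(\begin{smallmatrix}1&0\\J&0\end{smallmatrix}\right)$, we obtain $\tau(\pi\sL-C\pi)=o(1)$. Therefore
\[
w\pi(\tau\sL+r)=o(1),\qquad |w\pi|\geq1.
\]
But $A_j=B_j+O(x^{-2})$. So on a joint eigenspace of the $\ad C_{j,k}$ with $k\geq1$, the operator $\tau\sL$ is $\tau(q\circ\gamma_j)'+r_j\ad C_{j,0}+o(1)$, where $q$ is a Puiseux polynomial with no constant term and $r_j\leq c$. The scalar $\tau(q\circ\gamma_j)'$ is zero or unbounded. As $r>c\max_j\|\ad C_{j,0}\|$, the inverse of $\tau\sL+r$ is bounded. This contradiction proves the claim.

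Apply Propositions~\ref{galois} and~\ref{lie} to the $\gamma_j$. We obtain adapted sums such that the real function $u=z^2-\phi(t,z^1)$, with $z=(Z_j(x_j(t)))_j$, ultimately vanishes along $\gamma$. For large real $b$, this function is defined on all of $X\cap\{t_1>b\}$, and it satisfies the homogeneous linear system~\eqref{defect} there. That set is a cell, hence connected, so $u$ vanishes on it. In particular $u$ vanishes at our nonstandard point.
\end{proof}

We shall use the following theorem of Lion~\cite{lion}, which builds on Wilkie's theorem of the complement. For each $n$, let $\mathfrak F_n$ be an algebra of $C^\infty$ functions $\R^n\to\R$ that contains the polynomials. Suppose that the family is closed under partial derivatives, affine substitutions, and reciprocals of nowhere vanishing functions. If every map in $(\mathfrak F_n)^n$ has only finitely many regular zeros, for every $n$, then the family generates an o-minimal structure.

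\begin{proof}[Proof of Theorem~\ref{crit}]
Clearly (2) implies (1), and (1) implies (3) and (4). Each of (3) and (4) implies (O), by Proposition~\ref{wild}. So we assume (O) and prove (2).

Generate $(\mathfrak F_n)$, by compositions and reciprocals of nowhere vanishing functions, from the total $C^\infty$ functions of $\fR$, the exponential, and the entries of the $f(a_f+s^2)$, where $f\in\cF$ and $a_f$ is large. The closure conditions hold, and this family generates $(\fR,e^x,\cF)$. Suppose that $\Psi\in(\mathfrak F_n)^n$ has infinitely many regular zeros. Then it has a regular zero $a\in M^n\setminus\R^n$.

Let $K_0$ be generated by $a$ and the values at $a$ of all subterms of $\Psi$. Members of $\cF$ are evaluated at finitely many elements of $K_0$. Near the finite ones they are definable in $\Ran$. Sort the infinite ones by level. At each level $\xi$ that occurs, use~\eqref{approx} to find a thick tuple generating $E_\xi\subseteq K_0$, and elements $x_j\in E_\xi$ so close to these arguments that~\eqref{flow} applies. Proposition~\ref{lift} gives adapted sums and a model $F_\xi$. Put $e_\xi=\rk(F_\xi/E_\xi)$. Let $K$ be generated by $K_0$, the $F_\xi$, the $\log x_j$, and the elements $\exp(q(x_j)+\mu\log x_j)$ that occur in the $Z_j^{-1}f_j$. Then $K$ has finite rank. For the remaining levels of $K$, put $e_\xi=0$.

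We first show that
\begin{equation}\label{count}
\rk K\geq\dim_\Lambda\val K+\sum_\xi e_\xi.
\end{equation}
The levels of $K$ correspond to the steps in the finite chain of convex subgroups of $\val K$. Fix a level $\xi$, and let $\rho_\xi$ be the dimension of its step. Let $K_\xi\subseteq K\cap\cO_\xi$ be a lift of the residue field, containing $F_\xi$ if that is defined. For the convex ring $\{y:|y|^n<\xi\text{ for all }n\}$, the model $K_\xi$ has value group of dimension $\rho_\xi$, and its residue field $k$ is that of $K$ at the preceding level (or $\R$). If $F_\xi$ is defined, let $w$ be a basis of $K_\xi$ over it. By (F4), $E_\xi\gen w$ is dense in $K_\xi$, so it has the same residue field and value group. By (F2),
\[
\rk K_\xi-e_\xi=\rk E_\xi\gen w\geq\rk k+\rho_\xi.
\]
At the other levels, $\rk K_\xi\geq\rk k+\rho_\xi$ directly. Summing gives~\eqref{count}.

The derivations of $K$ form a $K$-vector space of dimension $\rk K$. By Proposition~\ref{lift}, compatibility with the sums at level $\xi$ is a condition of codimension at most $e_\xi$.

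Let $S\subseteq K$ be the $\Lambda$-span of the finitely many elements whose exponentials were taken, including the $\log x_j$. For $b\in S$ we have $e^b\in K$. The linear form $\partial\mapsto\partial(e^b)/e^b-\partial b$ depends $\Lambda$-linearly on $b$, and it vanishes for finite $b$. So compatibility with $\exp$ on $S$ has codimension at most $\dim_\Lambda\val(e^S)$. Now $\val(e^S)\neq\val K$. This is clear if all elements of $S$ are finite, since $K\neq\R$. Otherwise take an infinite $b\in S$ of least order of magnitude. If $|b|\asymp e^{b_1}$ with $b_1\in S$, then $b_1$ would be infinite and of smaller order. So $\val b\notin\val(e^S)$.

By~\eqref{count}, some nonzero derivation $\partial$ of $K$ satisfies all these conditions. As the sums are adapted, $\partial$ is compatible with $f_j$ at $x_j$. By~\eqref{flow}, it is compatible with $f_j$ at the original argument. The chain rule gives $0=\partial(\Psi(a))=D\Psi(a)\,\partial a$, so $\partial a=0$. But $K$ is generated from $a$ by functions with which $\partial$ is compatible. Hence $\partial=0$, a contradiction.
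\end{proof}

We turn to d-minimality. \emph{Assume $(\mathrm D_\omega)$}, and put $\alpha=e^{2\pi/\omega}$. For $x>0$, let $\lambda(x)=\max(\alpha^\Z\cap(0,x])$. We write $\alpha^\Z$ also for its extension to $M$, and $T_\alpha$ for the theory of $(\fR,\alpha^\Z)$. By~\cite{powers} and~\cite[8.6]{tame}, this theory is d-minimal, models closed under $\lambda$ are $T_\alpha$-elementary substructures, and $T$-embeddings of them that commute with $\lambda$ are $T_\alpha$-elementary. Note that a model is closed under $\lambda$ if its value group is spanned by values of its elements from $\alpha^\Z$.

For $q\in\Q$, the number $x^{i\omega q}$ is a root of unity times $(x/\lambda(x))^{i\omega q}$. As adapted sums exist, every $f\in\cF$ is polynomially bounded, and it is approximated to every order $O(x^{-n})$ by a function definable in $(\fR,\alpha^\Z)$. Write $f(x)$ for a tuple $(f_j(x_j))_j$ in which all $x_j$ have level $\xi$. By Proposition~\ref{lift} and (F4):
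\begin{equation}\label{type}
\parbox{.85\textwidth}{If $t$ is thick and $x,\lambda(x)$ lie in $\R\gen t$, then $\R\gen{t,f(x)}\subseteq\cO$. Hence the $T$-type of $(t,f(x(t)))$ is that of its residue, and it is determined by the $T_\alpha$-type of $t$.}
\end{equation}

Call a model \emph{closed} if it is closed under $\lambda$ and all $f\in\cF$, and write $\cl L$ for the least closed model containing $L$. Call a $T$-embedding of a closed model \emph{good} if it commutes with these functions. The models below are small relative to $M$.

\begin{proposition}\label{extend}
Let $K$ be closed, and let $L=K\gen a$ be closed under $\lambda$. Let $\sigma\colon L\to M$ be a $T$-embedding that commutes with $\lambda$ and is good on $K$. Then $\sigma$ extends to a good embedding of $\cl L$.
\end{proposition}

\begin{proof}
The main step concerns a single level $\xi$.

\begin{claim}
Let $b$ be thick over $K$, and put $L'=K\gen b$. Suppose that either $\val L'=\val K$, or $b_1\in\alpha^\Z$ and $\val L'=\val K+\Q\val b_1$. Let $\sigma$ be a $T$-embedding of $L'$ that commutes with $\lambda$ and is good on $K$. Let $x$ be a tuple from $L'$ of level $\xi$. Then $L'\gen{f(x)}$ is generated over $L'$ by a tuple whose residues are independent over $\bar L'$ and lie in its closure. Moreover, $\sigma$ extends by $f(x)\mapsto f(\sigma x)$.
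\end{claim}

Each $\lambda(x_j)$ is $k_j$ or $k_jb_1^{q_j}$, where $q_j\in\Q$ and $k_j\in K\cap\cO^\times$ has a power in $\alpha^\Z$. A maximal subfamily of the $k_j$ with linearly independent values is thick, by (F2), and it generates all the $k_j$. Also $\bar L'=\bar K\gen{\bar b}$ by (F2), so $\bar x$ is a definable function of $\bar b$ and an independent tuple from $\bar K$. This function is continuous there. By~\eqref{approx}, we can extend the subfamily to a thick tuple $c$ from $K$ such that $\R\gen{c,b}$ approximates $x$ as closely as~\eqref{flow} requires. So we may assume that $x=x(c,b)$ and $\lambda(x)$ lie in $\R\gen{c,b}$. The tuple $(c,b)$ is thick.

Put $z=f(x)$ and $\tilde z=f(\sigma x)$. The isomorphism of residue fields induced by $\sigma$ extends to their closures, and it takes the residue of $z$ to that of $\tilde z$. Write $z=(z^1,z^2)$, where $\bar z^1$ is a basis of $\bar z$ over $\bar L'$. The cut of an element with a new residue is determined by the cut of that residue. So, one coordinate at a time, $\sigma$ extends by $z^1\mapsto\tilde z^1$. It remains to find a $K$-definable $\phi$ with
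\begin{equation}\label{both}
z^2=\phi(b,z^1),\qquad\tilde z^2=\phi^\sigma(\sigma b,\tilde z^1).
\end{equation}
Choose a finite tuple $p$ from $\bar K$ such that $\bar z^2$ lies in $\R\gen{p,\bar b,\bar z^1}$.

Suppose first that $K$ has no element of level $\xi$. Then every tuple from $K\cap\cO$ with independent residues is thick. So we can enlarge $c$ until $\R\gen{\bar c}$ contains $p$, and~\eqref{both} follows from~\eqref{type}.

Otherwise we may take $\xi\in K$. Choose $b^{(1)},b^{(2)},\dots$ such that $b^{(l)}$ realizes an heir, over $K$ and the preceding terms, of the $T_\alpha$-type of $b$ over $K$. Thus every $T_\alpha$-formula over $K$ that holds of $(b^{(<l)},b^{(l)})$ holds of $(u,b)$ for some $u$ from $K$. It follows that $b^{(l)}$ is thick over $K\gen{b^{(<l)}}$, so $(c,b^{(\leq l)})$ is thick. Put $z^{(l)}=f(x(c,b^{(l)}))$. The residues of $(b^{(l)},z^{(l)})$ and $(b,z)$ have the same type over $\bar K$. Let $C_l$ be generated by the residues of $c$, $b^{(\leq l)}$ and $z^{(\leq l)}$. Choose $l$ with $\rk(p/C_l)=\rk(p/C_{l-1})$. Then $p$ is independent from $C_l$ over $C_{l-1}$, so $\bar z^{(l),2}$ lies in $C_{l-1}\gen{\bar b^{(l)},\bar z^{(l),1}}$. By~\eqref{type}, this lifts to an equation
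\[
z^{(l),2}=\psi\bigl(c,b^{(<l)},z^{(<l)},b^{(l)},z^{(l),1}\bigr),
\]
with $\psi$ definable in $\fR$, that holds for all realizations of the $T_\alpha$-type of $(c,b^{(\leq l)})$. By compactness, it is implied by one $T_\alpha$-formula in that type. This formula holds of $(c,u,b)$ for some $u$ from $K$, and hence of $(\sigma c,\sigma u,\sigma b)$. The values of $f$ belonging to $(c,u)$ lie in $K$, where $\sigma$ is good. This gives~\eqref{both} and proves the Claim.

By (F2) and density, the extension in the Claim does not change the natural value group. So it is closed under $\lambda$, and the extended $\sigma$ commutes with $\lambda$.

Now take finitely many levels $\xi_1\ll\dots\ll\xi_r$ of $L_0:=L$. Let $L_j$ be generated over $L_{j-1}$ by all values of members of $\cF$ at elements of $L_{j-1}$ of level $\xi_j$. We show inductively that $\val L_j=\val L$, that $\sigma$ extends to $L_j$ respecting these values, and that $L_{j-1}$ approximates every element of $L_j\cap\cO_{\xi_j}$ to within every $\xi_j^{-n}$.

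As long as $K$ approximates $L\cap\cO_{\xi_j}$ in this sense, \eqref{flow} shows that $L_j=L$ and that $\sigma$ respects the values. At the first level where it does not, $L=K\gen{b_1}$ with $b_1$ thick over $K$. If $\val L\neq\val K$, we can take $b_1\in\alpha^\Z$. Indeed, the residue field grows at this level, so by (F2) the value group for $\cO_{\xi_j}$ does not. Hence some positive unit $y\in L$ of $\cO_{\xi_j}$ has $\val y\notin\val K$, and $b_1=\lambda(y)$ will do. From this level on, every finite subset of $L_{j-1}$ lies in some $K\gen b\subseteq L_{j-1}$, where $b$ begins with $b_1$ and is thick over $K$ at level $\xi_j$. This property passes to the next level by the Claim, because a tuple with independent residues over $\bar K$ at one level is thick over $K$ at every higher level. The Claim also gives the three inductive assertions.

By the approximation property and~\eqref{flow}, $L_r$ is closed under $\cF$ at all of the levels $\xi_j$, and $\sigma$ commutes with $\cF$ at these levels. It is the least such model containing $L$, and the extension of $\sigma$ is unique. The union over all finite sets of levels is therefore directed. It has value group $\val L$, so it is $\cl L$.
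\end{proof}

\begin{proof}[Proof of Theorem~\ref{trich}]
The three cases exclude one another. By Proposition~\ref{wild} and Theorem~\ref{crit}, it remains to show that $(\mathrm D_\omega)$ implies that $(\fR,\alpha^\Z,\cF)$ is d-minimal. The last sentence of the theorem has been noted above.

Let $K_0$ be closed and $a\in M$. If $K_j\gen a$ has a positive element $y_j$ with $\val y_j\notin\val K_j$, put $g_j=\lambda(y_j)$ and $K_{j+1}=\cl K_j\gen{g_j}$. Multiplying $y_j$ by a real number, we may assume that $y_j\neq g_j$. If there is no such element, stop. Let $K_\infty$ be the union of the $K_j$. Then $\val K_\infty\gen a=\val K_\infty$.

The models $K_j\gen{g_j}$ and $K_\infty\gen a$ are closed under $\lambda$. Good embeddings are $T_\alpha$-elementary, so Proposition~\ref{extend} extends any good embedding of $K_0$ successively to the $K_j$ and to $\cl K_\infty\gen a$. Thus good embeddings form a back-and-forth system, and they are elementary for $(\fR,\alpha^\Z,\cF)$.

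Let $S\subseteq M$ be definable in this structure over $K_0$, and let $a\in S$. If $a\notin K_\infty$, then by Proposition~\ref{extend} the cut of $a$ over $K_\infty$ determines its type. So $a$ is an interior point of $S$.

Otherwise let $m$ be least with $a\in K_m$. For $j<m$, the element $y_j$ is the value at $a$ of a function that is $T$-definable over $K_j$. This function is continuous at $a$, since $a\notin K_j$. Its parameters are terms in $g_0,\dots,g_{j-1}$ over $K_0$, and $\lambda$ is constant near $y_j$. By induction, $g_j=g_j(a)$ for a $K_0$-definable function $g_j(s)$ that is constant near $a$. Also $a=\psi(g_0,\dots,g_{m-1})$ for a term $\psi$ over $K_0$. Hence $a$ is an isolated point of the definable set
\[
\{s:s=\psi(g_0(s),\dots,g_{m-1}(s))\}.
\]
So the points of $S$ that are not interior are covered by $K_0$-definable discrete sets. By saturation, finitely many of these suffice.
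\end{proof}

The proof shows also that \emph{closed models are definably closed}. Indeed, let $a\notin K_0$. If the construction stops at once, then the cut of $a$ over $K_0$ determines its type. If not, then $g_0$ is definable from $a$, and its type is determined by its $T_\alpha$-type over $K_0$, which is not algebraic.

\begin{proof}[Proof of Theorem~\ref{example}]
Take $\fR=\Ran$. We have $f=\re(x^ig)$, where
\[
g(x)=\int_0^\infty e^{-s}(1+s/x)^i\,ds\sim\hat g=\sum_{k\geq0}i(i-1)\cdots(i-k+1)x^{-k}.
\]
Also $g'=(1-i/x)g-1$ and $f'=f-\cos\log x$. So $f$ is holonomic, and it defines $\alpha^\Z$ for $\alpha=e^{2\pi}$. Write $g=g_1+ig_2$. Differentiating under the integral gives Gevrey bounds of order $1$ for $g(1/z)$ on $|\arg z|\leq3\pi/4$, so $g_1$ and $g_2$ are definable in $\R_{\mathcal G}$~\cite{DS}. Thus $(\Ran,f)$ is a reduct of the d-minimal structure $(\R_{\mathcal G},\alpha^\Z)$. By Proposition~\ref{wild} and the visibility of $(i\log\tau,0)$, condition $(\mathrm D_1)$ holds.

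Let $\gamma_1,\dots,\gamma_m\in\cH$ tend to $+\infty$ and have pairwise unbounded differences. \emph{Then the $2m$ elements $\hat g_1\circ\gamma_j$, $\hat g_2\circ\gamma_j$ of $\hat\cH$ are independent over $\cH$.} To see this, apply the derivations over $\cH$ of the model they generate to the tuple of all $\hat g\circ\gamma_j$ and their conjugates. As in Proposition~\ref{lie}, the resulting vectors span a submodule of the direct sum of the rank one modules with exponents $\gamma_j\mp i\log\gamma_j$. These exponents are distinct modulo $\cE_0$, so the submodule is a sum of coordinate lines. Every line occurs, since $\hat g$ diverges and so $\hat g\circ\gamma_j\notin\cH_\C$. This proves the independence.

Suppose that $(\Ran,f)$ is interdefinable with $(\fR',\beta^\Z)$ as in the statement. Then $\fR'$ is polynomially bounded, and by~\cite{hier} we may take $\beta=\alpha$. Let $\xi\in\alpha^\Z$ be infinite. The definable closure of $\xi$ for $\fR'$ is closed under $\lambda$, so it is an elementary substructure for $(\fR',\alpha^\Z)$. Hence $g_1(\xi)=f(\xi)=h(\xi)$ for some $\fR'$-definable function $h$. By o-minimality, $h$ has the asymptotic expansion $\hat g_1$, and this expansion may be differentiated. By the equation for $g$, the definable function $k=x(h'-h+1)$ has the expansion $\hat g_2$.

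Now $k(\xi)\in\cl\R\gen\xi$. The model $\R\gen\xi$ has a single level, and it contains $\cos\log y$ and $\sin\log y$ for each of its positive elements $y$. By the proof of Proposition~\ref{extend},
\[
k(\xi)\in\R\gen{\xi,f(\gamma_1(\xi)),\dots,f(\gamma_m(\xi))}
\]
for some $\gamma_j\in\cH$ tending to $+\infty$, with $\gamma_1=\tau$. For bounded $s$, the equation for $f$ expresses $f(y+s)$ in $\Ran$ in terms of $y$, $s$, $f(y)$, $\cos\log y$ and $\sin\log y$. So we may assume that the $\gamma_j$ have pairwise unbounded differences. By~\eqref{type} we may take residues. This puts $\hat g_2$ in the model generated over $\cH$ by $\hat g_1$ and the $\hat g_1\circ\gamma_j$, $\hat g_2\circ\gamma_j$ with $j\geq2$, contrary to their independence.
\end{proof}

\section*{Concluding remarks}

The conclusions of o-minimality and d-minimality pass to reducts, in particular to $(\rbar,\cF)$. Definability of $\Z$ need not, because the oscillating germ in $\cA$ may involve restricted analytic functions. We have not proved the trichotomy over $\rbar$ itself. The obstacle is~\eqref{flow}, which lets us move the arguments of $f$ into a model generated by a thick tuple.

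The canonical products of~\cite{MS} are in general not holonomic, and our theorems do not address the conjecture made there about them. The rank count in the proof of Theorem~\ref{crit} uses the differential equations only through~\eqref{flow} and Proposition~\ref{lift}. Linearity enters mainly in Propositions~\ref{galois} and~\ref{lie}. It is therefore natural to ask whether every collection of non-oscillating trajectories of analytic vector fields either generates an o-minimal expansion of $\Ran$ or defines $\Z$ over it. One can ask the analogous questions for holonomic functions of several variables.

\end{document}
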